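\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Irr}{{\mathrm{Irr}}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Character degree sums and Joseph's conjectures]
{Character degree sums of finite groups\\ and Joseph's conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(G)$ be the sum of the degrees of the complex irreducible characters of a finite group $G$. We prove that the ratios $T(G)/|G|$, together with $0$, form a closed set which is well ordered by $>$. Thus Joseph's three conjectures on the commuting probability hold for character degree sums. We also determine the limit points for every other power sum of the degrees. For degree sums and for the commuting probability our results are effective, and in both cases it is decidable whether a given rational number is a value.
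\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\Irr(G)$ the set of its complex irreducible characters. For a real number $s$, put
\[
P_s(G):=\frac{1}{|G|}\sum_{\chi\in\Irr(G)}\chi(1)^s,
\]
and let $\cP_s$ be the set of values that $P_s$ takes on finite groups. Of course $\cP_2=\{1\}$. The number $P_0(G)$ is the probability that two elements of $G$ commute, and $P_1(G)=T(G)/|G|$ is the normalized sum of the character degrees.

In 1977, K.\,S.~Joseph \cite{Joseph} made three conjectures about the set $\cP=\cP_0$:
\begin{enumerate}
\item[(J1)] every limit point of $\cP$ is rational;
\item[(J2)] $\cP$ is well ordered by $>$;
\item[(J3)] $\cP\cup\{0\}$ is closed.
\end{enumerate}
P.~Hegarty \cite{Hegarty} established the first two in the interval $(2/9,1]$, and S.~Eberhard \cite{Eberhard} established them in general, by showing that a commuting probability bounded away from $0$ is a sum of boundedly many unit fractions. The third was proved by T.~Browning \cite{Browning}.

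The invariant $P_1$ has long been studied alongside $P_0$, but much less is known about its range. The groups with $P_1(G)>1/2$ are described in \cite[Chapter~11]{BZ}. H.\,P.~Tong-Viet \cite{TongViet} showed that $G$ is solvable if $P_1(G)>4/15$, and A.~Mar\'oti and H.\,N.~Nguyen \cite{MN} studied the groups with $P_1(G)>1/4$. Recent results on the arithmetic of $T(G)$ can be found in \cite{BHKS}. It is natural to ask whether (J1)--(J3) hold for $\cP_1$. We have not seen this stated as a formal conjecture, and as far as we know none of the three statements has been proved. The inequalities $P_1(G)^2\leq P_0(G)\leq P_1(G)$ do not transfer them from $\cP_0$.

Our first result answers this question.

\begin{theorem}\label{thm:sums}
The statements \textup{(J1)}, \textup{(J2)} and \textup{(J3)} hold for $\cP_1$. The positive limit points of $\cP_1$ are exactly the numbers $x/n$ with $x\in\cP_1$ and $n\geq2$ an integer, and $(\cP_1,>)$ has order type $\omega^\omega$.
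\end{theorem}

The well ordering is in fact a feature of all power sums of the degrees.

\begin{theorem}\label{thm:powers}
Let $s\neq2$ be a real number.
\begin{enumerate}
\item[(i)] If $s<2$, then $\cP_s$ is well ordered by $>$. Its positive limit points are exactly the numbers $r^{-1}m^{s-2}x$, where $x\in\cP_s$ and $r,m$ are positive integers with $rm>1$.
\item[(ii)] If $s>2$, then $\cP_s$ is well ordered by $<$. Its limit points in $\mathbb R$ are exactly the numbers $m^{s-2}x$, where $x\in\cP_s$ and $m>1$ is an integer.
\item[(iii)] The groups on which $P_s$ takes a given value lie in finitely many isoclinism classes.
\end{enumerate}
\end{theorem}

By a theorem of B.\,E.~Johnson \cite{Johnson}, $P_3(G)$ is the amenability constant of the Fourier algebra of $G$. He observed that no such constant lies strictly between $1$ and $3/2$. Theorem~\ref{thm:powers} shows that there is a gap to the right of every one of these constants, and that all their limit points are rational. Property (J3), on the other hand, is exceptional.

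\begin{theorem}\label{thm:closed}
Let $s\neq2$ be an integer. Then $\cP_s\cup\{0\}$ is closed if and only if $s=0$ or $s=1$.
\end{theorem}

In these two cases we obtain explicit bounds, which go beyond Joseph's conjectures even for the commuting probability.

\begin{theorem}\label{thm:effective}
Let $s\in\{0,1\}$, let $x\in(0,1]$ be a rational number with denominator $q$, and put
\[
B:=(2q)^{(4/x)^{30}}.
\]
Let $G$ be a finite group.
\begin{enumerate}
\item[(i)] If $P_s(G)<x$, then $P_s(G)<x-1/B$.
\item[(ii)] If $P_s(G)=x$, then $|G:\bZ(G)|\,|G'|\leq B$.
\end{enumerate}
\end{theorem}

It follows that one can decide whether a given rational number is a commuting probability, see Corollary~\ref{cor:decide}. For $s=0$, Eberhard's theorem also leads to a gap which is polynomial in $q$, with an exponent that is exponential in the number of unit fractions. Our exponent is polynomial in $1/x$, and we show in Section~\ref{sec:examples} that a positive power of $1/x$ is necessary.

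The proofs compare $G$ with a group $M/L$, where $L\leq M$ are normal subgroups of $G$ and both $|L|$ and $|G:M|$ are small. Such subgroups go back to P.\,M.~Neumann \cite{Neumann} and are basic in \cite{Eberhard,Browning}. The idea of recognizing a limit point as another value divided by an integer comes from \cite{Browning}. In place of counting commuting pairs, we follow the share of $|G|=\sum\chi(1)^2$ that is contributed by the characters of each degree. In Section~\ref{sec:sections} we show that $M/L$ always gives a one-sided estimate for these shares. The estimate is accurate unless there is a character of small degree which is nontrivial on $L$, or a small conjugacy class of $G/L$ outside $M/L$. In Section~\ref{sec:refining} we show that in either case $M/L$ can be enlarged at a controlled cost. The theorems are then deduced in Sections~\ref{sec:limits}--\ref{sec:examples}. The classification of finite simple groups is not used.

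\section{Character degrees of normal sections}\label{sec:sections}

All groups are finite and all logarithms are to the base $2$. For a group $G$ and a real number $y>0$, we write
\[
F_G(y):=\frac1{|G|}\sum_{\chi\in\Irr(G),\ \chi(1)\leq y}\chi(1)^2
\quad\text{and}\quad
c(G):=|G:\bZ(G)|\,|G'|.
\]
Summation by parts gives
\begin{align}
P_s(G)&=\sum_{y=1}^\infty\bigl(y^{s-2}-(y+1)^{s-2}\bigr)F_G(y) &&\text{if } s<2,\label{eq:small}\\
P_s(G)&=1+\sum_{y=1}^\infty\bigl((y+1)^{s-2}-y^{s-2}\bigr)\bigl(1-F_G(y)\bigr) &&\text{if } s>2.\label{eq:large}
\end{align}
Note also that $P_s(G\times H)=P_s(G)P_s(H)$. We begin by showing that $c(G)$ controls the denominators of these numbers.

\begin{lemma}\label{lem:denominator}
For every group $H$, the numbers $c(H)P_0(H)$ and $c(H)P_1(H)$ are integers. For every constant $C$, the groups with $c(H)\leq C$ give only finitely many functions $F_H$.
\end{lemma}

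\begin{proof}
Let $k_d$ be the number of irreducible characters of $H$ of degree $d$. Put $Z=\bZ(H)$ and $Z_0=Z\cap H'$. Each $\mu\in\Irr(Z/Z_0)$ extends to a linear character of $H$. For $\lambda\in\Irr(Z)$, multiplication by this extension is a degree-preserving bijection from the irreducible characters of $H$ over $\lambda$ to those over $\lambda\mu$. Hence $|Z:Z_0|$ divides $k_d$, and
\[
c(H)\frac{k_d}{|H|}=|H':Z_0|\,\frac{k_d}{|Z:Z_0|}
\]
is an integer. This integer is at most $c(H)$, and it is $0$ unless $d^2\leq|H:Z|$. Both assertions follow.
\end{proof}

By a \emph{normal section} of $G$ we mean a pair $(L,M)$ of normal subgroups of $G$ with $L\leq M$. Whenever such a pair is given, we write
\[
r:=|L|,\qquad m:=|G:M|,\qquad H:=M/L,
\]
so that $|G|=rm|H|$.

\begin{lemma}\label{lem:lower}
Let $(L,M)$ be a normal section of $G$.
\begin{enumerate}
\item[(i)] $F_G(y)\geq r^{-1}F_H(y/m)$ for all $y>0$.
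\item[(ii)] If $s<2$, then $P_s(G)\geq r^{-1}m^{s-2}P_s(H)$.
\item[(iii)] If $s>2$ and $r=1$, then $P_s(G)\leq m^{s-2}P_s(H)$.
\end{enumerate}
Equality holds in \textup{(ii)} or \textup{(iii)} only if $r=m=1$.
\end{lemma}

\begin{proof}
Since $F_G(y)\geq r^{-1}F_{G/L}(y)$, in proving (i) we may assume that $L=1$. Let $\Theta$ be the set of $\theta\in\Irr(H)$ with $\theta(1)\leq y/m$. If $\chi\in\Irr(G)$ lies over a member $\theta$ of $\Theta$, then $\chi(1)\leq m\theta(1)\leq y$. By Clifford's theorem all the constituents of $\chi_H$ then belong to $\Theta$, so $\chi$ has multiplicity $\chi(1)$ in $\sum_{\theta\in\Theta}\theta(1)\theta^G$. Therefore the squares of the degrees of these characters $\chi$ add up to
\[
m\sum_{\theta\in\Theta}\theta(1)^2=|G|F_H(y/m),
\]
which proves (i).

If $F_G(y)$ is replaced by $r^{-1}F_H(y/m)$, the right side of \eqref{eq:small} becomes $r^{-1}m^{s-2}P_s(H)$, and so does the right side of \eqref{eq:large} when $r=1$. This gives (ii) and (iii). In the case of equality, (i) is an equality for every positive integer $y$. Taking $y$ large we get $r=1$, and taking $y=1$ we get $m=1$, because $F_G(1)>0$.
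\end{proof}

The next lemma bounds the error in these estimates.

\begin{lemma}\label{lem:upper}
Let $(L,M)$ be a normal section of $G$ and let $X,Y>0$. Assume that every $\chi\in\Irr(G)$ with $L\nleq\ker\chi$ has degree greater than $X$, and that every element of $G/L$ outside $H$ has more than $Y$ conjugates in $G/L$. Then
\begin{enumerate}
\item[(i)] $F_G(y)\leq r^{-1}F_H(y/m)+m^2y^2/Y$ for $0<y\leq X$;
\item[(ii)] $P_s(G)\leq r^{-1}m^{s-2}P_s(H)+1/X+m/\sqrt Y$ for $s\in\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\overline G=G/L$ and let $g\in\overline G\setminus H$. We count the commuting pairs in $H\times gH$. A conjugacy class of $H$ contributes $|H|$ pairs if it is $g$-invariant, and none otherwise. By Brauer's permutation lemma, the number of $g$-invariant members of $\Irr(H)$ is therefore
\[
\frac1{|H|}\sum_{z\in gH}|\bC_H(z)|\leq\frac{|\overline G|}{Y}.
\]
Thus at most $m|G|/Y$ members of $\Irr(H)$ have inertia group larger than $H$, and each of them lies under at most $m$ irreducible characters of $\overline G$. If $\cE$ is the set of irreducible characters of $\overline G$ arising in this way, then $|\cE|\leq m^2|G|/Y$.

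Every other member of $\Irr(\overline G)$ is equal to $\theta^{\overline G}$ for exactly $m$ characters $\theta\in\Irr(H)$. These induced characters contribute at most $r^{-1}F_H(y/m)$ to $F_G(y)$ and at most $r^{-1}m^{s-2}P_s(H)$ to $P_s(G)$. The members of $\cE$ contribute at most $|\cE|y^2/|G|$ to $F_G(y)$, and (i) follows. For (ii), we use $\chi(1)^s\leq\chi(1)$ together with
\[
\sum_{\chi\in\cE}\chi(1)\leq(|\cE|\,|G|)^{1/2}\leq\frac{m|G|}{\sqrt Y}
\quad\text{and}\quad
\sum_{\chi(1)>X}\chi(1)\leq\frac{|G|}{X}.\qedhere
\]
\end{proof}

\section{Refining a normal section}\label{sec:refining}

In this section we show that a normal section which fails a hypothesis of Lemma~\ref{lem:upper} can be enlarged while keeping control of $c(H)$. We also construct a section from which this process can start. We need the following bound of P.\,M.~Neumann and M.\,R.~Vaughan-Lee \cite{NVL}: if every conjugacy class of a group $J$ has at most $n$ elements, then
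\begin{equation}\label{eq:bfc}
\log|J'|\leq\tfrac12(3+5\log n)\log n.
\end{equation}
We will often use that a strictly increasing chain of subgroups from $A$ to $J$ has at most $\log|J:A|$ steps.

\begin{lemma}\label{lem:down}
Let $K$ be a normal subgroup of a group $J$, let $\ell=\log|K|$, and let $X\geq1$. Assume that no nontrivial element of $K$ lies in the kernel of every irreducible character of $J$ of degree at most $X$. Then
\[
\log c(J)\leq(1+\ell)\bigl(\log c(J/K)+\ell^2+2\ell\log X\bigr)+\ell.
\]
\end{lemma}

\begin{proof}
Let $Z/K=\bZ(J/K)$ and $N=\bC_Z(K)$. The group $K$ is generated by at most $\ell$ elements, each having at most $|K|$ conjugates, so $\log|Z:N|\leq\ell^2$. Moreover $N'\leq K\cap N\leq\bZ(N)$.

By restricting characters of $J$ to $N$, we can choose $\theta_1,\dots,\theta_j\in\Irr(N)$ of degree at most $X$, with $j\leq\ell$, such that $N'\cap\bigcap_i\ker\theta_i=1$. As $N/\bZ(\theta_i)$ is abelian, we have $|N:\bZ(\theta_i)|=\theta_i(1)^2$ by \cite[Theorem~2.31]{Isaacs}. Put $A=\bigcap_i\bZ(\theta_i)$, where $A=N$ if $j=0$. Then $[A,N]\leq N'\cap\bigcap_i\ker\theta_i=1$. So $A$ is abelian and
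\[
\log|J:A|\leq\log|J:Z|+\ell^2+2\ell\log X.
\]

Write $J=\langle A,h_1,\dots,h_d\rangle$ with $d\leq\log|J:A|$. Since $A\leq Z$, the $A$-conjugates of $h_i$ lie in $h_iK$. Hence $\bC_A(h_1,\dots,h_d)$, which is central in $J$, has index at most $|K|^d$ in $A$. It follows that
\[
\log|J:\bZ(J)|\leq(1+\ell)\log|J:A|.
\]
Adding the inequality $\log|J'|\leq\log|(J/K)'|+\ell$, we obtain the lemma.
\end{proof}

\begin{lemma}\label{lem:up}
Let $N$ be a proper normal subgroup of a group $J$ and let $\ell=\log|J:N|$. Assume that $J$ is generated by $N$ and by elements having at most $Y$ conjugates in $J$. Then
\[
\log c(J)\leq\log c(N)+2\ell\log Y+5\ell^2.
\]
\end{lemma}

\begin{proof}
Write $J=\langle N,g_1,\dots,g_j\rangle$, where $j\leq\ell$ and each $g_i$ has at most $Y$ conjugates. The centralizer of $g_1,\dots,g_j$ in $\bZ(N)$ is central in $J$, and hence
\[
\log|J:\bZ(J)|\leq\ell+\log|N:\bZ(N)|+\ell\log Y.
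\]
Let $V=N/N'$. Then $|[V,g_i]|=|V:\bC_V(g_i)|\leq Y$, so the product $R/N'$ of the subgroups $[V,g_i]$ has order at most $Y^\ell$. Each $g_i$ normalizes $R$ and centralizes $N/R$. Thus $R$ is normal in $J$ and $N/R$ is central in $J/R$. In particular the classes of $J/R$ have at most $2^\ell$ elements. Since $\ell\geq1$, it follows from \eqref{eq:bfc} that $\log|(J/R)'|\leq4\ell^2$. Therefore
\[
\log|J'|\leq\log|N'|+\ell\log Y+4\ell^2,
\]
and we add the two displayed inequalities.
\end{proof}

\begin{corollary}\label{cor:refine}
Let $(L,M)$ be a normal section of $G$ which does not satisfy the hypotheses of Lemma~\ref{lem:upper} for some $X,Y\geq1$. Then $G$ has a normal section, with data $r^*,m^*,H^*$, such that one of the following holds for some real number $\ell\geq1$:
\begin{enumerate}
\item[(a)] $r^*=2^{-\ell}r$, $m^*=m$, and
\[
\log c(H^*)\leq(1+\ell)\bigl(\log c(H)+\ell^2+2\ell\log X\bigr)+\ell;
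\]
\item[(b)] $r^*=r$, $m^*=2^{-\ell}m$, and
\[
\log c(H^*)\leq\log c(H)+2\ell\log Y+5\ell^2.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\chi\in\Irr(G)$ has degree at most $X$ and that $L^*:=L\cap\ker\chi$ is smaller than $L$. The constituents of $\chi_M$ show that Lemma~\ref{lem:down} applies with $J=M/L^*$ and $K=L/L^*$. So $(L^*,M)$ satisfies (a).

Otherwise some element $g$ of $G/L$ outside $H$ has at most $Y$ conjugates. Let $M^*/L$ be generated by $H$ and these conjugates. Then $(L,M^*)$ satisfies (b), by Lemma~\ref{lem:up}.
\end{proof}

The choice of $M$ in the next lemma is that of Neumann \cite{Neumann}, see also \cite{Eberhard}. We choose $L$ by means of characters, which makes its order polynomially bounded.

\begin{lemma}\label{lem:start}
Let $u\geq4$ and assume that $P_1(G)\geq2/u$. Then $G$ has a normal section with $r\leq u$, $m\leq u^2/3$ and $\log c(H)\leq u^{21}$.
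\end{lemma}

\begin{proof}
Let $L$ be the intersection of the kernels of the irreducible characters of $G$ of degree at most $u$. Then
\[
\frac2u\leq P_1(G)\leq F_G(u)+\frac1u\leq\frac1{|L|}+\frac1u,
\]
so $|L|\leq u$. Put $\overline G=G/L$. Commuting pairs of $G$ map to commuting pairs of $\overline G$, and the Cauchy--Schwarz inequality then gives
\[
P_0(\overline G)\geq P_0(G)\geq P_1(G)^2\geq4/u^2.
\]
Let $S$ be the set of elements of $\overline G$ with at most $u^2$ conjugates. Since $P_0(\overline G)$ is the average of $1/|g^{\overline G}|$ over $g\in\overline G$, we have $|S|\geq3|\overline G|/u^2$. Hence $H=M/L:=\langle S\rangle$ is a normal subgroup of index at most $u^2/3$.

The set $S$ contains $1$ and is closed under inversion. If a shortest word in $S$ representing some element has length at least $3j$, then its initial segments $g_0,\dots,g_j$ of lengths $0,3,\dots,3j$ give pairwise disjoint sets $g_iS$, so that $j+1\leq u^2/3$. Thus every element of $H$ is a product of at most $u^2$ elements of $S$, and has at most $u^{2u^2}\leq2^{u^3}$ conjugates. By \eqref{eq:bfc}, we get $\ell:=\log|H'|\leq3u^6$.

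By the definition of $L$, Lemma~\ref{lem:down} applies with $J=H$, $K=H'$ and $X=u$. As $c(H/H')=1$, it gives
\[
\log c(H)\leq\ell(1+\ell)(\ell+2\log u+1)\leq3u^6\cdot4u^6\cdot4u^6\leq u^{21}.\qedhere
\]
\end{proof}

\section{Limit points}\label{sec:limits}

Here we prove Theorems~\ref{thm:sums} and~\ref{thm:powers}. Both rest on the following description of the limits of the functions $F_G$.

\begin{theorem}\label{thm:compact}
Let $(G_n)$ be a sequence of groups with $\inf_nP_1(G_n)>0$. After passing to a subsequence, there are positive integers $r,m$, a group $H$, and normal sections $(L_n,M_n)$ of $G_n$ such that
\begin{enumerate}
\item[(i)] $|L_n|=r$, $|G_n:M_n|=m$ and $F_{M_n/L_n}=F_H$ for all $n$, and the numbers $c(M_n/L_n)$ are bounded;
\item[(ii)] $F_{G_n}(y)\to r^{-1}F_H(y/m)$ for every $y>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:start} and~\ref{lem:denominator}, some subsequence has normal sections satisfying (i). Among all such subsequences and sections, make a choice with $rm$ as small as possible.

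Fix $X,Y\geq1$. If the hypotheses of Lemma~\ref{lem:upper} failed for infinitely many $n$, then Corollary~\ref{cor:refine} would give, for these $n$, normal sections with $r^*m^*<rm$ and with $c(H^*)$ bounded. By Lemma~\ref{lem:denominator} they would satisfy (i) along a further subsequence, against our choice. Hence Lemmas~\ref{lem:lower} and~\ref{lem:upper} show that
\[
0\leq F_{G_n}(y)-r^{-1}F_H(y/m)\leq m^2y^2/Y
\]
for $y\leq X$ and all large $n$. As $X$ and $Y$ are arbitrary, (ii) follows.
\end{proof}

We recall two facts on isoclinism. By P.~Hall \cite{Hall}, every finite group $G$ is isoclinic to a stem group, whose order is $|G:\bZ(G)|\,|G'\cap\bZ(G)|\leq c(G)$. Also, for every $d$, the number of irreducible characters of degree $d$ divided by the group order is an isoclinism invariant, see \cite{Tappe}. So $P_s$ is an isoclinism invariant as well.

\begin{proof}[Proof of Theorem~\ref{thm:powers}]
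(1) Let $(G_n)$ be a sequence such that $P_s(G_n)$ converges to a real number $\alpha>0$. If $s<2$, then $P_s(G_n)\leq F_{G_n}(y)+y^{s-2}$. If $s>2$, then
\begin{equation}\label{eq:markov}
1-F_{G_n}(y)\leq y^{2-s}P_s(G_n).
\end{equation}
In both cases $F_{G_n}(y)$ is bounded away from $0$ for a suitable fixed $y$, and hence so is $P_1(G_n)\geq F_{G_n}(y)/y$. Pass to a subsequence as in Theorem~\ref{thm:compact}. We claim that
\begin{equation}\label{eq:limit}
\alpha=r^{-1}m^{s-2}P_s(H),\qquad\text{with } r=1 \text{ if } s>2.
\end{equation}
For $s<2$, this follows from \eqref{eq:small} by dominated convergence. For $s>2$, letting first $n$ and then $y$ tend to infinity in \eqref{eq:markov} gives $r=1$. By Lemma~\ref{lem:lower}(i) the character degrees of the groups $G_n$ are then uniformly bounded, and we may pass to the limit in \eqref{eq:large}.

\medskip

(2) By \eqref{eq:limit} and Lemma~\ref{lem:lower}, the terms of our subsequence satisfy $P_s(G_n)\geq\alpha$ if $s<2$, and $P_s(G_n)\leq\alpha$ if $s>2$. Since $\cP_s\subseteq(0,1]$ in the first case and $\cP_s\subseteq[1,\infty)$ in the second, the assertions on well ordering follow. If the values $P_s(G_n)$ are distinct, then clearly $rm>1$, so every positive limit point has the stated form.

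If instead all the values $P_s(G_n)$ are equal, then $r=m=1$ by Lemma~\ref{lem:lower}, and so $c(G_n)$ is bounded along the subsequence. Therefore $c(G)$ is bounded on the groups with a given value of $P_s$. Part (iii) now follows from Hall's theorem.

\medskip

(3) It remains to see that the listed numbers are limit points. Let $m>1$. For a prime $p\equiv1\pmod m$, the value of $P_s$ on the Frobenius group of order $pm$ with kernel of order $p$ is
\[
\frac1p+\Bigl(1-\frac1p\Bigr)m^{s-2}.
\]
As $p\to\infty$, this decreases strictly to $m^{s-2}$ if $s<2$ and increases strictly to $m^{s-2}$ if $s>2$. For a fixed prime $p$, the value of $P_s$ on an extraspecial group of order $p^{2j+1}$ is
\[
\frac1p+\Bigl(1-\frac1p\Bigr)p^{j(s-2)}.
\]
If $s<2$, this decreases strictly to $1/p$ as $j\to\infty$. We now take the direct product of a group with value $x$, of one of the Frobenius groups if $m>1$, and of one extraspecial group for each prime factor of $r$, counted with multiplicity.
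\end{proof}

To obtain (J3) we need one more observation. Its analogue for $\cP_0$ plays the same role in \cite{Browning}.

\begin{lemma}\label{lem:unit}
For every positive integer $n$, we have $1/n\in\cP_1$.
\end{lemma}

\begin{proof}
We use induction on $n$ and the fact that $\cP_1$ is closed under multiplication. The trivial group gives $1$. The alternating group of degree $4$ has degrees $1,1,1,3$ and gives $1/2$, which takes care of even $n$. If $n\geq3$ is odd, the dihedral group of order $2n$ gives $(n+1)/(2n)$, and $2/(n+1)\in\cP_1$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Theorem~\ref{thm:powers}(i) gives (J1), (J2) and the description of the positive limit points. These points belong to $\cP_1$ by Lemma~\ref{lem:unit}, which proves (J3).

Put $\cD_0=\cP_1$, and let $\cD_{k+1}$ be the set of positive limit points of $\cD_k$. We know that
\[
\cD_{k+1}=\bigcup_{n\geq2}\frac1n\cD_k
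\]
for $k=0$. Only finitely many sets in this union meet any interval $[\varepsilon,1]$ with $\varepsilon>0$, so the formula holds for all $k$ by induction. In particular $\max\cD_k=2^{-k}$.

Let $\gamma$ be the order type of $(\cP_1,>)$. Since $\cP_1$ is closed in $(0,1]$, the order isomorphism onto $\gamma$ is a homeomorphism. For $k\geq1$, it takes $\cD_k$ to the set of ordinals below $\gamma$ of the form $\omega^k\beta$ with $\beta>0$. The sets $\cD_k$ are nonempty and have empty intersection, so $\gamma=\omega^\omega$.
\end{proof}

\section{The cases $s=0$ and $s=1$}\label{sec:effective}

We now prove Theorem~\ref{thm:effective}. The argument imitates the classical way of bounding the denominators in a sum of unit fractions. An approximation to $x$ with small denominator cannot be very close to $x$, and this forces the next correction to be large.

\begin{proof}[Proof of Theorem~\ref{thm:effective}]
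Since $x/2\geq1/(2q)\geq1/B$, we may assume that $x/2\leq P_s(G)\leq x$. Put $u=4/x$, so that $P_1(G)\geq P_s(G)\geq2/u$. To a normal section of $G$ we attach the numbers
\[
W:=4qrm^3c(H)\quad\text{and}\quad\Phi:=\log W.
\]
We call the section \emph{saturated} if it satisfies the hypotheses of Lemma~\ref{lem:upper} with $X=W$ and $Y=W^2$.

\medskip

(1) We first show that $G$ has a saturated section with $W\leq B$. Given a section which is not saturated, apply Corollary~\ref{cor:refine}, and let $\Phi^*$ be the value of $\Phi$ for the new section. In case (a) we have $\ell\leq\log r\leq\Phi$, and hence
\[
\Phi^*\leq(1+\ell)(\Phi+\ell^2+2\ell\Phi)\leq(1+\ell)(1+3\ell)\Phi\leq8^\ell\Phi.
\]
In case (b) we have $\ell\leq\log m\leq\Phi/3$, and hence
\[
\Phi^*\leq\Phi+4\ell\Phi+5\ell^2\leq(1+6\ell)\Phi\leq8^\ell\Phi.
\]
Here we have used Bernoulli's inequality and $\ell\geq1$. In both cases $rm$ is divided by $2^\ell$, so the quantity $(rm)^3\Phi$ does not increase.

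Start with the section given by Lemma~\ref{lem:start}. Since $rm$ decreases at each step, we reach a saturated section after finitely many steps, and it satisfies
\[
\Phi\leq\frac{u^9}{27}\bigl(\log(4q)+7\log u+u^{21}\bigr)\leq u^{30}\log(2q)=\log B.
\]

\medskip

(2) For this section put $\alpha=r^{-1}m^{s-2}P_s(H)$. By Lemmas~\ref{lem:lower} and~\ref{lem:upper},
\[
\alpha\leq P_s(G)\leq\alpha+\frac{2m}{W}.
\]
In particular $\alpha\leq x$. By Lemma~\ref{lem:denominator}, the difference $x-\alpha$ is an integer multiple of
\[
\frac1{qrm^2c(H)}=\frac{4m}{W}.
\]
If $\alpha<x$, it follows that $P_s(G)\leq x-2m/W<x-1/B$. If $\alpha=x$, then $P_s(G)=\alpha=x$. In this case Lemma~\ref{lem:lower} gives $r=m=1$, and so $c(G)\leq W\leq B$. This proves both parts of the theorem.
\end{proof}

\begin{corollary}\label{cor:decide}
In the notation of Theorem~\ref{thm:effective}, we have $x\in\cP_s$ if and only if $x=P_s(G)$ for some group $G$ of order at most $B$. In particular, $\cP_0$ and $\cP_1$ are decidable sets of rational numbers.
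\end{corollary}

\begin{proof}
If $P_s(G)=x$, then a stem group isoclinic to $G$ has the same value of $P_s$, and its order is at most $c(G)\leq B$.
\end{proof}

\section{Extremal values}\label{sec:examples}

In this last section we show that our results cannot be improved in two respects. We first exhibit limit points that are not attained.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
The case $s=0$ is Browning's theorem \cite{Browning}, and the case $s=1$ is contained in Theorem~\ref{thm:sums}.

Let $s\leq-1$. Then $1/2$ is a limit point of $\cP_s$ by Theorem~\ref{thm:powers}. The linear characters contribute $1/|G'|$ to $P_s(G)$, so $P_s(G)>1/2$ if $|G'|\leq2$. If $|G'|\geq3$, then
\[
P_s(G)\leq\frac1{|G'|}+\frac18\Bigl(1-\frac1{|G'|}\Bigr)\leq\frac5{12}.
\]
Hence $1/2\notin\cP_s$.

Now let $s\geq3$. Then $2^{s-2}$ is a limit point of $\cP_s$. If all the character degrees of $G$ are at most $2$, then $P_s(G)<2^{s-2}$. Suppose that some $\chi\in\Irr(G)$ has degree $d\geq3$. Since $P_s(G)\geq P_3(G)^{s-2}$ by Jensen's inequality, it is enough to show that
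\[
P_3(G)-2=\frac1{|G|}\sum_{\psi\in\Irr(G)}\psi(1)^2(\psi(1)-2)
\]
is positive. The only negative terms come from the linear characters, and they add up to $-1/|G'|$.

The group of linear characters acts on $\Irr(G)$ by multiplication. Each member of the stabilizer $S$ of $\chi$ is a constituent of $\chi\overline\chi$, so $|S|\leq d^2$. The orbit of $\chi$ contributes $d^2(d-2)/(|S|\,|G'|)$ to the sum. This exceeds $1/|G'|$ unless $d=3$ and $|S|=9$, when it equals $1/|G'|$. In that case $\chi\overline\chi$ is a sum of linear characters, and hence $\chi_{G'}=3\mu$ for a nontrivial linear character $\mu$ of $G'$. Taking determinants we get $\mu^3=1$, so $\overline\mu\neq\mu$. Thus $\overline\chi$ lies outside the orbit of $\chi$ and contributes a further positive term.
\end{proof}

Finally we consider the exponent in Theorem~\ref{thm:effective}.

\begin{theorem}\label{thm:sharp}
Let $s\in\{0,1\}$. Assume that part \textup{(i)} or part \textup{(ii)} of Theorem~\ref{thm:effective} holds with $(4/x)^{30}$ replaced by $Cx^{-\beta}$, where $C>0$ and $\beta$ are constants. Then $\beta\geq1$ if $s=1$, and $\beta\geq1/2$ if $s=0$.
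\end{theorem}

\begin{proof}
For $n\geq2$, let $D(n)$ be the dihedral group of order $4n$ if $s=1$, and of order $12n$ if $s=0$. Then $P_s(D(n))=2^{s-2}(1+1/n)$ and $|D(n)'|\geq n$. For integers $k\geq1$ and $z\geq3$, put $N=z^{2^k}$ and
\[
E=D(z)\times D(z^2)\times\cdots\times D(z^{2^{k-1}}),\qquad
x=2^{(s-2)(k+1)}\frac{z}{z-1}.
\]
The identity $\prod_{j=0}^{k-1}(1+z^{-2^j})=(1-1/N)/(1-1/z)$ shows that
\[
P_s(E\times D(N-1))=x\quad\text{and}\quad P_s(E\times D(N))=x(1-N^{-2}).
\]
So either part of the theorem forces $(2q)^{Cx^{-\beta}}\geq N-1$, where the denominator $q$ of $x$ is at most $4^{k+1}z$. Letting $z\to\infty$ with $k$ fixed, we obtain
\[
C\,2^{\beta(2-s)(k+1)}\geq2^k.
\]
This holds for every $k$, and therefore $\beta(2-s)\geq1$.
\end{proof}

We have made no attempt to optimize the number $30$ in Theorem~\ref{thm:effective}, and we do not know whether the values of $\beta$ given by these products of dihedral groups are the true ones.

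\end{document}
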